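\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\title{A near-quadratic degree bound for disjoint directed cycles of distinct lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(k)$ be the least integer such that every digraph of minimum out-degree at least $g(k)$ has $k$ vertex-disjoint directed cycles of pairwise distinct lengths. Lichiardopol conjectured that $g(k)$ exists. Albrechtsen and Steiner recently proved this using the Directed Grid Theorem, for which the known bounds are of tower type.

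We prove that $g(k)=O(k^2\log^2k)$. Complete digraphs show that $g(k)\ge k(k+3)/2-1$, so our bound is optimal up to the factor $\log^2 k$. The same bounds hold for the strong connectivity needed to force such cycles.

The main step is a structural result. It implies that a digraph of minimum out-degree at least $2d+Cm\log^2m$ has two disjoint subdigraphs of minimum out-degree at least $d$, or contains every digraph with at most $m$ vertices and arcs as a butterfly minor.
\end{abstract}

\section{Introduction}
Minimum degree conditions for disjoint cycles are much better understood in graphs than in digraphs. For instance, Bensmail, Harutyunyan, Le, Li and Lichiardopol~\cite{bensmail} proved that $(k^2+5k-2)/2$ is the exact minimum degree forcing $k$ disjoint cycles of distinct lengths in a graph. For digraphs, the problem is hard even without constraints on the lengths. Bermond and Thomassen~\cite{bt} conjectured that minimum out-degree $2k-1$ forces $k$ disjoint directed cycles. Thomassen~\cite{thomassen} gave the first finite bound and Alon~\cite{alon} the first linear one. Very recently the conjecture was proved asymptotically by Bang-Jensen, Wang and Wang~\cite{bww}, and for large $k$ by Ai and Yi~\cite{aiyi}.

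Answering a question of Henning and Yeo~\cite{hy}, Lichiardopol~\cite{lich} showed that minimum out-degree $4$ forces two disjoint directed cycles of different lengths, and he proposed the following.

\begin{conjecture}[\cite{lich}]\label{con:lich}
For every $k$, sufficiently large minimum out-degree forces $k$ vertex-disjoint directed cycles of pairwise distinct lengths.
\end{conjecture}

We write $g(k)$ for the least minimum out-degree that forces such cycles, and $s(k)$ for the least strong connectivity that does so. Clearly $s(k)\le g(k)$. The cycles cover at least $2+3+\dots+(k+1)$ vertices, so complete digraphs give $s(k)\ge k(k+3)/2-1$.

Conjecture~\ref{con:lich} was verified in~\cite{bensmail} for tournaments, regular digraphs and digraphs of small order. Steiner~\cite{steiner} proved that $s(k)$ exists, and Albrechtsen and Steiner~\cite{as} then proved the full conjecture. Both proofs use the Directed Flat Wall Theorem. As noted in~\cite{as}, a bound on $g(k)$ extracted from that proof would rest on the bound for the Directed Grid Theorem, which is a power tower of height $22$~\cite{hkmm}.

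\paragraph{Our results.}
We determine both functions up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$, every digraph $D$ with $\delta^+(D)\ge Ck^2\log^2k$ contains $k$ vertex-disjoint directed cycles of pairwise distinct lengths. Hence
\[
\frac{k(k+3)}2-1\le s(k)\le g(k)\le Ck^2\log^2k.
\]
\end{theorem}

We expect the lower bound to be the truth, but we have not been able to remove the logarithms; see Section~\ref{sec:conc}.

A digraph of minimum out-degree $k$ has cycles of $k$ different lengths. It would therefore be enough to find $k$ disjoint subdigraphs of minimum out-degree $k$. However, it is an open problem of Stiebitz~\cite{stiebitz} and Alon~\cite{alon,alon2} whether any minimum out-degree forces even two disjoint subdigraphs of minimum out-degree $2$; see~\cite{cps,split} for recent progress. We show that a digraph either splits with only an additive loss in the degree, or contains large butterfly minors. Let $tH$ denote the disjoint union of $t$ copies of $H$.

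\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ with the following property. Let $d,t\ge1$ and $m\ge2$ be integers, and let $H$ be a digraph with at most $m$ vertices and arcs in total. Every digraph $D$ with
\[
\delta^+(D)\ge 2d+Cm(t+\log m)\log(tm)
\]
has two vertex-disjoint subdigraphs of minimum out-degree at least $d$, or contains $tH$ as a butterfly minor.
\end{theorem}

The coefficient $2$ in front of $d$ is what allows us to iterate this result cheaply. The case $t=1$ also solves the problem of Stiebitz and Alon for digraphs with an excluded butterfly minor.

\begin{corollary}\label{cor:split}
Let $C,d,m,H$ be as in Theorem~\ref{thm:structure}. If $H$ is not a butterfly minor of $D$ and $\delta^+(D)\ge2d+Cm(1+\log m)\log m$, then $V(D)$ can be partitioned into two non-empty sets, each inducing a digraph of minimum out-degree at least $d$.
\end{corollary}

Our starting point comes from~\cite{as}: a digraph that cannot be split has one distinguished highly connected part. The use of butterfly minors to produce distinct lengths comes from~\cite{steiner}. We need no grid or wall theorem. Instead, we find a bipartite graph of large average degree in a minor of $D$, with all arcs directed from one side to the other, such that any two equally large subsets of its sides can be linked in the opposite direction. We cannot control how the linkage pairs up its ends. We therefore choose a subgraph that becomes an expander under \emph{every} pairing.

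\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains notation and the results we quote. The bipartite graph is constructed in Subsection~\ref{sec:cores}, and its expanding subgraph in Subsection~\ref{sec:bip}. In Subsection~\ref{sec:exp} we find subdivisions in directed expanders. Subsection~\ref{sec:final} contains the proofs of the results above, and Section~\ref{sec:conc} discusses the remaining gap.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{Notation.}
Digraphs are finite and have no loops or parallel arcs, but cycles of length two are allowed. Paths and cycles in digraphs are directed, and a path may consist of one vertex. Disjoint means vertex-disjoint, and logarithms are natural. We write $\delta^+(D)$ for the minimum out-degree of $D$, and $N^+(X)$ for the set of all out-neighbours of vertices in $X$.

A digraph is \emph{subcubic} if every vertex has in-degree at most $2$, out-degree at most $2$ and total degree at most $3$. A digraph on $n$ vertices is an \emph{$\varepsilon$-expander} if at least $\varepsilon\min\{|U|,n-|U|\}$ arcs leave every vertex set $U$.

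A \emph{$d$-core} is a non-empty vertex set inducing a digraph of minimum out-degree at least $d$. Every $d$-core contains a strongly connected $d$-core, namely a terminal strong component.

\begin{observation}\label{obs:order}
A vertex set containing no $d$-core can be ordered so that every vertex has fewer than $d$ out-neighbours among its predecessors.
\end{observation}
\begin{proof}
Place last a vertex with fewer than $d$ out-neighbours in the set, and use induction.
\end{proof}

An arc is \emph{contractible} if it is the only arc leaving its tail or the only arc entering its head. A \emph{butterfly minor} of $D$ is a digraph obtained by repeatedly deleting vertices or arcs and contracting contractible arcs, where loops and repeated arcs are discarded.

\begin{observation}\label{obs:paths}
Let $F$ be a digraph and let $P_v$, $v\in V(F)$, be disjoint paths in $D$. Suppose that for every arc $(u,v)$ of $F$ there is an arc of $D$ from the last vertex of $P_u$ to some vertex of $P_v$. Then $F$ is a butterfly minor of $D$.
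\end{observation}
\begin{proof}
Keep only these paths and arcs. Every vertex of $P_v$ other than the last then has out-degree one, so the paths can be contracted.
\end{proof}

\begin{observation}[cf.~\cite{steiner}]\label{obs:weights}
If $F$ is a butterfly minor of $D$, then there are positive weights on the arcs of $F$ and a map from cycles of $F$ to cycles of $D$ such that a cycle of weight $\ell$ is sent to a cycle of length $\ell$, and disjoint cycles are sent to disjoint cycles.
\end{observation}
\begin{proof}
Start with unit weights $w$. When we contract the only arc $(u,v)$ leaving $u$, give each new arc $(x,v)$ the weight $w(x,u)+w(u,v)$. A cycle uses at most one new arc, and only if it contains $v$. Replacing this arc by the path $x,u,v$ preserves weights and disjointness. The other kind of contraction is symmetric, and deletions need no change.
\end{proof}

Besides Menger's theorem, we use the following five results.

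\begin{theorem}[Edmonds~\cite{edmonds}]\label{thm:edmonds}
Let $a$ be a positive integer. If every set $Y$ in a matroid has rank at least $|Y|/a$, then the ground set is the union of $a$ independent sets.
\end{theorem}

\begin{theorem}[cf.~Fox and Sudakov~\cite{fs}]\label{thm:dense}
For every $\gamma>0$ there is $c>0$ such that every graph with $N$ vertices and at least $\gamma N^2$ edges contains every cubic bipartite graph on at most $cN$ vertices.
\end{theorem}

\begin{theorem}[cf.~Marcus, Spielman and Srivastava~\cite{mss}]\label{thm:cubic}
For every $i\ge0$ there is a cubic bipartite graph on $6\cdot2^i$ vertices with second largest eigenvalue at most $2\sqrt2$. In particular, at least $|Z|/12$ edges leave every set $Z$ of at most half of its vertices.
\end{theorem}

\begin{theorem}[Leighton and Rao~\cite{lr}, directed version]\label{thm:flow}
In an $\varepsilon$-expander on $n\ge2$ vertices, one can simultaneously send one unit of flow from every vertex to every other vertex so that each arc carries $O(\varepsilon^{-1}n\log n)$ units in total.
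\end{theorem}

\begin{theorem}[Local Lemma, cf.~\cite{alonspencer}]\label{thm:lll}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that, for each event, the probabilities of all events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

\section{Finding Disjoint Cores or Large Minors}\label{sec:proofs}
The proof of Theorem~\ref{thm:structure} has three parts, which we prepare in separate subsections and combine in the last one.

\subsection{Digraphs Without Two Disjoint Cores}\label{sec:cores}
By a \emph{bramble} in a digraph $D$ we mean a family $\mathcal C$ of pairwise intersecting vertex sets, each inducing a strongly connected subdigraph. Its \emph{order} is the least size of a set meeting all its members.

\begin{definition}
Let $\mathcal C$ be a bramble of order greater than $2p$. A vertex set $W$ \emph{cuts off} a vertex set $Y$ if $D-W$ has no path from $Y$ to a member of $\mathcal C$ that is disjoint from $W$. Let $\rho^+(Y)$ be the minimum of $p$ and the sizes of the sets that cut off $Y$. Define $\rho^-(Y)$ in the same way, using paths from a member of $\mathcal C$ to $Y$. We call $Y$ \emph{out-independent} if $\rho^+(Y)=|Y|$, and \emph{in-independent} if $\rho^-(Y)=|Y|$.
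\end{definition}

These are directed versions of the tangle matroid of Robertson and Seymour~\cite{gmx}.

\begin{lemma}\label{lem:matroid}
The functions $\rho^+$ and $\rho^-$ are rank functions of matroids. If $Y$ is out-independent, $A$ is in-independent and $|Y|=|A|$, then there are $|Y|$ disjoint paths from $Y$ to $A$.
\end{lemma}
\begin{proof}
The function $\rho^+$ is monotone, and $0\le\rho^+(Y)\le|Y|$ since $Y$ cuts off itself. We check submodularity for sets $Y_1,Y_2$. If one of them has value $p$, this follows from monotonicity. Otherwise let $W_i$ be a smallest set cutting off $Y_i$, and let $O_i$ be the set reachable from $Y_i\setminus W_i$ in $D-W_i$. Put
\[
W_\cup=(W_1\cup W_2)\setminus(O_1\cup O_2),\qquad
W_\cap=(W_1\cap W_2)\cup(W_1\cap O_2)\cup(W_2\cap O_1).
\]
Then $|W_\cup|+|W_\cap|=|W_1|+|W_2|$. Some member $C_0$ of $\mathcal C$ avoids $W_1\cup W_2$, and hence also $O_1\cup O_2$. All paths from $Y_1\cup Y_2$ in $D-W_\cup$ stay in $O_1\cup O_2$. A member that avoids $W_\cup$ and is reached by such a path would lie in $O_1\cup O_2$, and so would miss $C_0$. Thus $W_\cup$ cuts off $Y_1\cup Y_2$. Likewise $W_\cap$ cuts off $Y_1\cap Y_2$, since the relevant paths stay in $O_1\cap O_2$. This proves submodularity. The case of $\rho^-$ is symmetric.

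For the last assertion, let $|W|<|Y|$. In $D-W$, the set $Y$ reaches a member avoiding $W$, and a member avoiding $W$ reaches $A$. These members intersect, so $Y$ reaches $A$. Now apply Menger's theorem.
\end{proof}

\begin{definition}
A bipartite graph $K$ with classes $A,Y$ is \emph{balanced} if $|A|=|Y|$. For a bijection $\pi:Y\to A$, let $K_\pi$ be the digraph on $Y$ with an arc $(y,y')$ whenever $y\ne y'$ and $\pi(y)y'$ is an edge of $K$.
\end{definition}

\begin{lemma}\label{lem:link}
Let $d\ge1$ and $r\ge3$ be integers. Suppose that $\delta^+(D)\ge2d+r$ and that $D$ has no two disjoint $d$-cores. Then there is a bipartite graph $G$ of average degree at least $r/200$ such that, for every balanced subgraph $K$ of $G$, there is a bijection $\pi$ for which $K_\pi$ is a butterfly minor of $D$.
\end{lemma}
\begin{proof}
Write $V=V(D)$. The strongly connected $d$-cores form a bramble $\mathcal C$. A set that misses a member of $\mathcal C$ contains no $d$-core; we use this repeatedly. Let $Z$ be a smallest set meeting all members. Then $V\setminus Z$ contains no $d$-core, so $|Z|>d+r\ge4$. Put $p=\lfloor(|Z|-1)/4\rfloor$, so that $4p<|Z|\le8p$. All rank functions below use this value of $p$.

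\medskip\noindent\textbf{Step 1: A set $X$ avoided by a large bramble.}
Order $V$ by listing $Z$ first and then $V\setminus Z$ as in Observation~\ref{obs:order}. Since $\rho^-(V)=p$, there is a shortest final segment $U$ with $\rho^-(U)=p$. Every vertex of $U$ has fewer than $d$ out-neighbours outside $U\cup Z$. Without its first vertex, $U$ has rank $p-1$. Adding that vertex to a set witnessing this rank, we obtain a set $I$ with $|I|\le p$ such that every member of $\mathcal C$ avoiding $I$ also avoids $U$.

For a set $B\subseteq V\setminus U$ containing no $d$-core, put
\[
\partial B=N^+(B)\setminus(B\cup U),\qquad
\varphi(B)=|Z\cap(B\cup\partial B)|-2|\partial B|.
\]
A member avoiding $I\cup\partial B$ also avoids $B$, since otherwise strong connectivity would force it to lie in $B$. Hence $(Z\setminus(B\cup\partial B))\cup I\cup\partial B$ meets all members. By the minimality of $Z$ we get $|Z\cap(B\cup\partial B)|\le p+|\partial B|$, that is, $\varphi(B)\le p-|\partial B|$.

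Fix $B$ maximising $\varphi$. As $\varphi(\emptyset)=0$, we have $|\partial B|\le p$. Put
\[
X=U\cup B,\qquad S=(Z\setminus X)\cup\partial B.
\]
Then $S\cap X=\emptyset$ and $|S|\le9p$. Let $\mathcal C'$ consist of the members of $\mathcal C$ disjoint from $X$. It includes all members avoiding $I\cup\partial B$, so its order is at least $|Z|-2p>2p$. We record one consequence of the choice of $B$.

\begin{enumerate}[label=$(\ast)$]
\item Let $O,W\subseteq V\setminus X$. If $N^+(O)\subseteq O\cup W\cup X$ and $O$ misses a member of $\mathcal C'$, then $|O\cap S|\le2|W|$.
\end{enumerate}
Indeed, $B'=B\cup O$ misses that member, and so contains no $d$-core. We have $\partial B'\subseteq(\partial B\setminus O)\cup W$ and $B'\cup\partial B'\supseteq B\cup\partial B\cup O$. Therefore
\[
0\ge\varphi(B')-\varphi(B)\ge|(Z\cap O)\setminus\partial B|+2|O\cap\partial B|-2|W|\ge|O\cap S|-2|W|.
\]

\medskip\noindent\textbf{Step 2: Entering $X$.}
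Let $D'$ be obtained from $D$ by deleting all arcs with tail in $X$. We claim that $\rho^-(X)=p$ with respect to $D'$ and $\mathcal C'$. Let $|W|<p$. By the choice of $U$, some member of $\mathcal C$ avoiding $W$ reaches $U$ in $D-W$. It meets a member of $\mathcal C'$ avoiding $W$, which therefore also reaches $U$ in $D-W$. Stopping such a path at its first vertex in $X$ gives a path in $D'-W$. This proves the claim. By Lemma~\ref{lem:matroid}, there is a set $E\subseteq X$ of size $p$ that is in-independent with respect to $D'$ and $\mathcal C'$.

\medskip\noindent\textbf{Step 3: A minor $F$.}
The set $X$ contains no $d$-core, so we can give it a new ordering by Observation~\ref{obs:order}. Every vertex of $X$ has fewer than $d$ out-neighbours outside $X\cup S$, and fewer than $d$ among its predecessors in $X$. We may thus choose for it exactly $r$ \emph{forward} out-neighbours, each of which lies in $S$ or later in $X$.

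We now play a pebble game in the manner of~\cite{fhw}. Place an active pebble on each vertex of $E$. Repeatedly consider the earliest active pebble. If its position has a forward out-neighbour in $X$ carrying no pebble, move it there. Otherwise stop it for good. The position of the earliest active pebble increases throughout, so no pebble moves to a vertex that was occupied before. The pebbles therefore trace disjoint paths $P_e\subseteq X$, where $P_e$ starts at $e\in E$.

When the pebble from $e$ stops, each of the $r$ forward out-neighbours of its position lies in $S$ or carries an active pebble. Define a digraph $F$ on $(V\setminus X)\cup E$ as follows. Keep all arcs of $D$ from $V\setminus X$ to $V(F)$. Give each $e\in E$ exactly $r$ out-neighbours, namely those vertices of $S$ and the starting vertices of those active pebbles. By Observation~\ref{obs:paths}, $F$ is a butterfly minor of $D$. Order $E$ by stopping time. Then every arc of $F$ within $E$ goes forwards.

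From now on, neighbourhoods and ranks refer to $F$ and $\mathcal C'$. Every path of $D'$ ending in $E$ is a path of $F$, so $E$ is still in-independent.

\medskip\noindent\textbf{Step 4: The bipartite graph.}
Choose a smallest non-empty set $Q\subseteq E$ such that $V_0=Q\cup N^+(Q)$ has size at most $10|Q|$. Such a set exists because $|E\cup S|\le10p$. We claim that $\rho^+(Y)\ge|Y|/10$ for all $Y\subseteq V_0$.

Suppose instead that $w=\rho^+(Y)<|Y|/10$. Then $w<|Q|\le p$, so some set $W$ of size $w$ cuts off $Y$. Let $O$ be the set reachable from $Y\setminus W$ in $F-W$. It misses every member of $\mathcal C'$ avoiding $W$, and such a member exists. Applying $(\ast)$ to $O\setminus E$ and $W\setminus E$ gives $|O\cap S|\le2w$. Since $Y\subseteq(O\cup W)\cap(E\cup S)$, we get
\[
|O\cap E|\ge|Y|-3w>7w.
\]
Let $Q'$ consist of the last $\max\{w,1\}$ elements of $O\cap E$. Then $N^+(Q')\subseteq Q'\cup W\cup(O\cap S)$. If $w=0$, the only element of $Q'$ has no out-neighbour, which is false. If $w\ge1$, then $|Q'\cup N^+(Q')|\le4|Q'|$ and $|Q'|=w<|Q|$, contrary to the choice of $Q$. This proves the claim.

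By Theorem~\ref{thm:edmonds}, some out-independent set $Y_0\subseteq V_0$ receives at least $r|Q|/10$ arcs from $Q$. A random bipartition of $V_0$ yields disjoint sets $A\subseteq Q$ and $Y\subseteq Y_0$ with at least $r|Q|/40$ arcs from $A$ to $Y$. Let $G$ be the bipartite graph formed by these arcs. It has at most $10|Q|$ vertices, so its average degree is at least $r/200$.

Let $K$ be a balanced subgraph of $G$, with classes $A'\subseteq A$ and $Y'\subseteq Y$. By Lemma~\ref{lem:matroid}, $F$ has $|Y'|$ disjoint paths from $Y'$ to $A'$. Let $\pi(y)$ be the last vertex of the path starting at $y$. By Observation~\ref{obs:paths}, $K_\pi$ is a butterfly minor of $F$, and hence of $D$.
\end{proof}

\subsection{Bipartite Graphs of Large Average Degree}\label{sec:bip}
Our next aim is a subgraph $K$ for which every $K_\pi$ is an expander. We call the two classes of a bipartite graph black and white, and we use a shallow version of the bicontractions of matching theory.

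\begin{definition}
A subtree of a bipartite graph $G$ is \emph{black} if all its white vertices have degree exactly two in the subtree. \emph{White} subtrees are defined symmetrically. A bipartite graph $G'$ is an \emph{$L$-minor} of $G$ if there are disjoint subtrees $T_v$ of $G$, for $v\in V(G')$, such that
\begin{itemize}
\item $T_v$ has the colour of $v$, and each path in $T_v$ has at most $L$ vertices;
\item for each edge $uv$ of $G'$ with $u$ black, there is an edge of $G$ from a black vertex of $T_u$ to a white vertex of $T_v$. We fix one and call it a \emph{connecting edge}.
\end{itemize}
\end{definition}

An $L'$-minor of an $L$-minor of $G$ is an $LL'$-minor of $G$. To see this, consider a black tree of $G'$. Replace each black vertex $u$ by $T_u$, each edge by its connecting edge, and each white vertex $v$ by the path in $T_v$ between its two connecting edges. The result is a black tree of $G$. White trees are treated symmetrically.

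The next lemma is a density increment of the kind used for ordinary minors, for example in~\cite{nps}.

\begin{lemma}\label{lem:increment}
There is $c>0$ such that every bipartite graph of average degree at least $r\ge1/c$ has a subgraph with at most $r/c$ vertices and at least $cr^2$ edges, or a $5$-minor of average degree at least $125r$.
\end{lemma}
\begin{proof}
Let $J$ be a large constant integer, let $c$ be small in terms of $J$, and put $q=\lfloor r/64\rfloor$. Assume that the first outcome fails.

\medskip\noindent\textbf{Step 1: Groups.}
Pass to a subgraph of minimum degree at least $32q$. By symmetry, at least half of its vertices are black. Keep exactly $32q$ edges at each black vertex, and then pass to a subgraph of minimum degree at least $16q$. In this graph take a maximal family of disjoint stars, each with a black centre and $J$ leaves. Let $p\ge1$ be their number.

Delete the centres and all white vertices outside the stars. By maximality, each remaining black vertex has degree at least $16q-J\ge15q$. The $Jp$ remaining white vertices have lost at most $32qp$ edges in total. Now repeatedly delete vertices of degree less than $4q$. If $z$ vertices are deleted in this way, counting the edges they have lost gives $11qz\le32qp+4qz$. Hence $z<5p$.

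We are left with a graph $G_1$ of minimum degree at least $4q$, whose black vertices have degree at most $32q$. Its white class $Y$ has size at least $Jp/2$. The stars divide $Y$ into at most $2|Y|/J$ \emph{groups} of size at most $J$. Each group has its own centre, which lies outside $G_1$.

\medskip\noindent\textbf{Step 2: Spread-out neighbourhoods.}
For $y\in Y$ fix a set $R$ of $4q$ neighbours in $G_1$. Call $z\in Y$ \emph{close} to $y$ if it has more than $q/J^3$ neighbours in $R$. At most $128J^3q$ vertices are close to $y$. If $q$ vertices of $R$ each had $q$ close neighbours, we would have the first outcome. So we can choose a set $R_y\subseteq R$ of size $q$ and, for each $x\in R_y$, a set $N(y,x)\subseteq Y$ of $q$ neighbours of $x$ that are neither close to $y$ nor in the group of $y$. Thus
\begin{equation}\label{eq:spread}
|\{x\in R_y:z\in N(y,x)\}|\le q/J^3\qquad\text{for all }y,z\in Y.
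\end{equation}

\medskip\noindent\textbf{Step 3: Random trees.}
Put $\alpha=1/1000$ and $\beta=J/(10q)$, and make the following choices independently.
\begin{itemize}
\item Each group, with its members, is \emph{red} or \emph{blue}, each with probability $1/2$.
\item Each $y\in Y$ is \emph{marked} with probability $1/J$, is \emph{active} with probability $\alpha$, and picks $x_y\in R_y$ uniformly at random.
\item Each ordered pair of vertices of $Y$ is \emph{offered} with probability $\beta$.
\end{itemize}
Say that $y$ \emph{owns} $x_y$ if $y$ is active and no other active vertex picks $x_y$.

For each red group, form a black tree from its centre, its members $y$ that own $x_y$, and these vertices $x_y$. For each marked blue vertex $w$, form a white tree consisting of $w$ and certain paths $w,x_z,z$. We include such a path if $z$ is blue and unmarked, $z$ owns $x_z$, and $w$ is the unique marked vertex of $N(z,x_z)$ for which $(z,w)$ is offered. These trees are disjoint, and together with all available connecting edges they define a $5$-minor $G'$. Its expected number of vertices is at most $3|Y|/J$.

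A \emph{route} is a sequence $(y,x,z,x',w)$ with $y\in Y$, $x\in R_y$, $z\in N(y,x)$, $x'\in R_z\setminus\{x\}$ and $w\in N(z,x')$, where $w$ is outside the group of $y$. There are at least $|Y|q^4/2$ routes, and in each of them $y,z,w$ lie in three different groups. The route is \emph{present} if $y$ is red, $z$ and $w$ are blue, $z$ is unmarked, $w$ is marked, $y$ and $z$ are active, $x_y=x$, $x_z=x'$, and $(z,w)$ is offered. This has probability
\[
\frac18\Big(1-\frac1J\Big)\frac1J\Big(\frac\alpha q\Big)^2\beta\ge\frac{\alpha^2}{160q^3}.
\]
Condition on the route being present, and consider three events.
\begin{enumerate}[label=(\roman*)]
\item An active vertex other than $y,z$ picks $x$ or $x'$. This has probability at most $2\cdot32q\cdot\alpha/q=64\alpha$.
\item Some marked $w'\in N(z,x')\setminus\{w\}$ has $(z,w')$ offered. This has probability at most $q\beta/J=1/10$.
\item Another route from the group of $y$ to $w$ is present. Its first and third vertices $y',z'$ satisfy $(y',z')\ne(y,z)$. By~\eqref{eq:spread}, the case $z'=z$ has probability at most $J\cdot J^{-3}$. For the case $z'\ne z$, expose the picks of the group of $y$. This leaves at most $Jq$ candidates $z'$, all outside that group. For each of them, the probability that $w\in N(z',x_{z'})$ and $(z',w)$ is offered is at most $J^{-3}\beta$. So this case has probability at most $1/(10J)$.
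\end{enumerate}
With conditional probability at least $1/2$, none of these events occurs. Then $xz$ joins the tree of the group of $y$ to the tree of $w$, and no other present route gives the same edge of $G'$. Hence the expected number of edges of $G'$ is at least $\alpha^2q|Y|/640$. By linearity of expectation, some outcome satisfies
\[
|E(G')|>\frac{\alpha^2qJ}{2000}\,|V(G')|.
\]
For large $J$, this graph has average degree at least $125r$.
\end{proof}

\begin{lemma}\label{lem:universal}
There is $c>0$ with the following property. Every bipartite graph $G$ of average degree at least $r\ge1/c$ has, for some $L\ge1$, a balanced subgraph $K$ of maximum degree at most $3$, with at least $cL^3r$ vertices in each class, such that $K_\pi$ is a $\frac1{300L}$-expander for every bijection $\pi$.
\end{lemma}
\begin{proof}
Let $L$ be the largest of $1,5,5^2,\dots$ such that $G$ has an $L$-minor $G'$ of average degree at least $L^3r$. Apply Lemma~\ref{lem:increment} to $G'$ with $L^3r$ in place of $r$. By the choice of $L$, the first outcome holds. So $G'$ has a subgraph on $\Theta(L^3r)$ vertices whose density is at least an absolute constant. By Theorem~\ref{thm:dense}, it contains a graph $G_0$ from Theorem~\ref{thm:cubic} with at least $2cL^3r$ vertices, provided $c$ is small enough.

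For $v\in V(G_0)$, shrink $T_v$ to the minimal subtree containing the ends of its three connecting edges. It keeps its colour and has at most $2L$ vertices. Let $K$ consist of these trees and the connecting edges of $G_0$.

We give the edges of $K$ weights in $\{1/3,2/3\}$ that sum to $1$ at every vertex. Connecting edges get weight $1/3$. Consider an edge $xy$ of $T_v$, where $x$ has the colour of $v$. Give it weight $j/3$, where $j$ is the number of connecting edges attached to the component of $T_v-xy$ containing $y$. By the minimality of $T_v$, we have $j\in\{1,2\}$. The weights at $x$ count each of the three connecting edges once, so they sum to $1$. The vertex $y$ has degree two, with weights $j/3$ and $(3-j)/3$. It follows that $K$ is balanced and has maximum degree at most $3$. Each class has at least $cL^3r$ vertices.

Let $Z$ contain at most half of the vertices of $K$, and suppose that $b$ edges of $K$ leave $Z$. At most $b$ trees are split by $Z$. Let $a$ trees lie inside $Z$ and $a'$ trees outside. At most $b+3b$ edges of $G_0$ leave the set of the $a$ inside trees, so $\min\{a,a'\}\le48b$. Hence
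\[
|Z|\le2L(\min\{a,a'\}+b)\le100Lb.
\]

Now fix $\pi$, let $U$ contain at most half of the vertices of $K_\pi$, and take $Z=U\cup\pi(U)$. The $b\ge|U|/(50L)$ edges leaving $Z$ correspond to the arcs of $K_\pi$ that leave or enter $U$. These two sets of arcs have the same total weight, namely $|U|$ minus the weight of the edges inside $Z$. So each set has weight at least $b/6$, and therefore contains at least $|U|/(300L)$ arcs.
\end{proof}

\subsection{Digraphs with Large Expansion}\label{sec:exp}
We first check that expansion survives the deletion of a small set.

\begin{lemma}\label{lem:clean}
Let $0<\varepsilon\le1$, and let $D$ be an $\varepsilon$-expander on $n$ vertices with all in- and out-degrees at most $3$. If $|W|\le\varepsilon n/100$, then $D-W$ contains an $(\varepsilon/20)$-expander on at least $n/2$ vertices.
\end{lemma}
\begin{proof}
Start with $V'=V(D)\setminus W$ and $O=I=\emptyset$. Suppose that some $U\subseteq V'$ with $0<|U|\le|V'|/2$ sends fewer than $\varepsilon|U|/20$ arcs to $V'\setminus U$, or receives fewer than $\varepsilon|U|/20$ arcs from it. Move $U$ to $O$ in the first case and to $I$ otherwise, and repeat.

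An arc leaving $O$ either ends in $W$, or was among the arcs counted when the first of its ends was moved. So at any time at most $3|W|+\varepsilon n/20<\varepsilon n/8$ arcs leave $O$. If $|O|$ ever reached $n/8$, then at the first such time it would be at most $5n/8$, contradicting expansion. The same argument applies to the arcs entering $I$. Thus the process ends with $|V'|\ge n/2$, and $V'$ induces the required expander.
\end{proof}

In the next proof we sample paths from a multicommodity flow, as Grohe and Marx~\cite{gm} did to construct brambles in undirected graphs.

\begin{lemma}\label{lem:embed}
There is $c>0$ with the following property. Let $0<\varepsilon\le1$, and let $D$ be an $\varepsilon$-expander on $n\ge2$ vertices with all in- and out-degrees at most $3$. Let $H$ be a subcubic digraph on $h\ge1$ vertices, and let $t\ge1$. If
\[
h(t+\log n)\log n\le c\varepsilon^2n,
\]
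then $D$ contains $t$ disjoint subdivisions of $H$.
\end{lemma}
\begin{proof}
Put $\ell=C_0\varepsilon^{-1}\log n$, where $C_0$ is a large constant. For small $c$ we have $5000th\ell\le\varepsilon n/100$ and $h\ell^2\le n/500$. We find the subdivisions one at a time, each on at most $5000h\ell$ vertices.

By Lemma~\ref{lem:clean}, there is an $(\varepsilon/20)$-expander $D'$ on $n'\ge n/2$ vertices that avoids those already found. Theorem~\ref{thm:flow} gives a probability distribution on $u$-$v$-paths in $D'$ for every pair $(u,v)$; for $u=v$ we use the trivial path. Since the degrees are bounded, if $u$ and $v$ are independent and uniform, then each vertex lies on the random path with probability at most $\ell/n'$.

Form a digraph $\Gamma$ from $H$ by replacing every vertex $v$ with a directed triangle, attaching the arcs at $v$ to distinct vertices of the triangle. It has at most $5h$ arcs, and each arc shares an end with at most four others. For every vertex $x$ of $\Gamma$, choose $f(x)\in V(D')$ uniformly and independently. For every arc $e=(x,y)$ of $\Gamma$, use a further independent random variable to choose an $f(x)$-$f(y)$-path $P_e$ from the distribution above.

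There are two kinds of bad events. The first is that $P_e$ has more than $1000\ell$ vertices; by Markov's inequality, its probability is at most $1/1000$. The second is that $P_e$ meets $P_{e'}$, where $e$ and $e'$ have no common end. These paths are independent, so this has probability at most $n'(\ell/n')^2=\ell^2/n'$. Every bad event sharing a variable with a given one involves one of at most ten arcs. As
\[
10\Big(\frac1{1000}+\frac{5h\ell^2}{n'}\Big)<\frac14,
\]
Theorem~\ref{thm:lll} gives an outcome with no bad event.

For $v\in V(H)$, let $B_v$ be the union of the three paths of its triangle. The digraphs $B_v$ are strongly connected and disjoint. For each arc $e=(u,v)$ of $H$, the path $P_e$ contains a path from $B_u$ to $B_v$ whose interior avoids every $B_w$. These paths are pairwise disjoint. At each $B_v$, at most one of them enters or at most one leaves. So we can join their ends by an out-tree or an in-tree inside $B_v$. As there are at most three ends, we obtain a subdivision of $H$ on at most $5000h\ell$ vertices.
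\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:structure}}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Replace each vertex $v$ of $H$ by a path on $d^-(v)+1+d^+(v)$ vertices, where $d^-(v)$ and $d^+(v)$ are its in- and out-degree. Attach the arcs entering $v$ to the first $d^-(v)$ vertices and the arcs leaving $v$ to the last $d^+(v)$ vertices, one arc to each. This gives a subcubic digraph $H^*$ on at most $2m$ vertices that has $H$ as a butterfly minor.

Suppose that $D$ has no two disjoint $d$-cores. By Lemmas~\ref{lem:link} and~\ref{lem:universal}, for some $L\ge1$ it has a butterfly minor $K_\pi$ that is a $\frac1{300L}$-expander with all in- and out-degrees at most $3$. Moreover, $K_\pi$ has $n\ge L^3n_0$ vertices, where
\[
n_0=C'm(t+\log m)\log(tm)
\]
and $C'$ is a fixed positive multiple of $C$.

Write $n=xn_0$, so that $L\le x^{1/3}$. For large $C'$ we have $\log n\le(1+\log x)\log n_0$ and $\log n_0=O(\log C'\cdot\log(tm))$. Since $\log(tm)\le t+\log m$, it follows that
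\[
\frac{2m(t+\log n)\log n}{(300L)^{-2}\,n}
=O\Big(\frac{(1+\log x)^2}{x^{1/3}}\cdot\frac{\log^2C'}{C'}\Big)
=O\Big(\frac{\log^2C'}{C'}\Big),
\]
with absolute implied constants. So for large $C$, Lemma~\ref{lem:embed} gives $t$ disjoint subdivisions of $H^*$ in $K_\pi$. Hence $tH$ is a butterfly minor of $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Theorem~\ref{thm:structure} with $t=1$ gives disjoint $d$-cores $V_1,V_2$. Enlarge $V_1$ to a maximal $d$-core disjoint from $V_2$. Every vertex outside $V_1\cup V_2$ then has fewer than $d$ out-neighbours in $V_1$, so $V(D)\setminus V_1$ is also a $d$-core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_k$ have vertices $a_i,b_i,c_i$ for $i\in\mathbb Z/k\mathbb Z$, and arcs
\[
(a_i,b_i),\ (a_i,c_i),\ (b_i,c_i),\ (c_i,b_i),\ (b_i,a_{i+1}),\ (c_i,a_{i+1}).
\]
It has $9k$ vertices and arcs in total. Consider any positive weights on its arcs. The two $a_i$-$a_{i+1}$-paths with three arcs have larger total weight than the two with two arcs. So for each $i$, two of these four paths have different weights. Take the cycle that uses the lighter of the two for every $i$, and switch to the heavier paths one at a time. This shows that $H_k$ has cycles of at least $k$ different weights.

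Call a digraph \emph{rich} if it has cycles of at least $k$ different lengths. By Observation~\ref{obs:weights}, a digraph with $tH_k$ as a butterfly minor has $t$ disjoint rich subdigraphs.

Let $j_0=\lceil\log_2k\rceil$. For $m=9k$ and $t=2^j$ with $j\le j_0$, the additive term in Theorem~\ref{thm:structure} is at most $C_1k(2^j+\log k)\log k$, where $C_1$ is an absolute constant. Define
\[
d_0=k,\qquad d_j=2d_{j-1}+\big\lceil C_1k(2^j+\log k)\log k\big\rceil\quad(1\le j\le j_0).
\]
We show by induction on $j$ that every digraph $D$ with $\delta^+(D)\ge d_j$ has $2^j$ disjoint rich subdigraphs. For $j=0$, the last vertex of a longest path has $k$ out-neighbours on the path, and these give cycles of $k$ different lengths. For $j\ge1$, Theorem~\ref{thm:structure} gives either two disjoint $d_{j-1}$-cores or $2^jH_k$ as a butterfly minor. In the first case we apply the induction hypothesis to both cores, and in the second case we are done directly.

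Thus $\delta^+(D)\ge d_{j_0}$ forces $k$ disjoint rich subdigraphs. From each of them in turn we can choose a cycle whose length has not been used before. Finally, $2^{j_0}\le2k$ and
\[
\frac{d_{j_0}}{2^{j_0}}\le k+\sum_{j=1}^{j_0}\Big(C_1k\log k+\frac{C_1k\log^2k+1}{2^j}\Big)=O(k\log^2k).
\]
Hence $g(k)\le d_{j_0}=O(k^2\log^2k)$.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have shown that $g(k)$ and $s(k)$ are both $k^{2+o(1)}$. The logarithms in our bound have two sources. One is the length of the paths in Lemma~\ref{lem:embed}. The other is the depth of the recursion, since Theorem~\ref{thm:structure} loses out-degree at each of about $\log_2k$ levels. Even an additive term of $O(tm)$ in that theorem would only give $g(k)=O(k^2\log k)$ by this route, so a quadratic bound seems to need a further idea.

The lower bound from complete digraphs equals $g(k)$ for $k=1$, and by Lichiardopol's theorem~\cite{lich} also for $k=2$. It is the natural candidate for the exact value, which we leave open.

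\begin{conjecture}
For every $k\ge1$, we have $g(k)=k(k+3)/2-1$.
\end{conjecture}

\end{document}
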